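\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\B}{\mathfrak{B}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\FC}{\mathrm{FC}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\code}[1]{\langle #1\rangle}
\newcommand{\num}[1]{\underline{#1}}

\begin{document}

\title{Neighborhood completeness of maximally consistent congruential modal logics is as hard as second-order logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
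\maketitle

\begin{abstract}
From any second-order sentence we compute a modal axiom whose congruential logic is C-Post complete and coNP-complete, and is neighborhood complete exactly when the sentence has a model. The axiom can be chosen to have one variable, or to have modal depth two. Thus the completeness of a single decidable, maximally consistent logic can be equivalent to the continuum hypothesis, or to the existence of a measurable cardinal. We determine the exact complexity of neighborhood completeness, characterize the least sizes of infinite frames that finitely axiomatizable C-Post complete logics can require, and answer a question of Ding and Holliday. The proof goes through finitely based minimal discriminator varieties.
\end{abstract}

\section{The problem}

By a theorem of Makinson \cite{Makinson}, only two normal modal logics are maximally consistent, and each is the logic of a one-point frame. Without normality the picture changes. Humberstone \cite{Humberstone} found consistent congruential logics in which $\Box$ cannot be made truth-functional. Fritz \cite{Fritz} proved that there are continuum many maximal consistent congruential logics, called C-Post complete, and asked how widespread neighborhood incompleteness is among them. The numerical side of his question is now settled. Krawczyk showed that continuum many of these logics have no neighborhood frame (see \cite[Section 1]{GK}), and Gyenis and Krawczyk \cite{GK} showed that continuum many are neighborhood complete.

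These theorems count the two classes but do not locate the border between them. A C-Post complete logic is neighborhood complete as soon as it has one frame, since the logic of that frame is a consistent extension of it. All the complete examples in \cite{Fritz,GK} have a countable frame. Moreover, a finitely axiomatizable C-Post complete logic is decidable. So one may hope for simple answers to the following questions.
\begin{quote}
\emph{Which C-Post complete logics are neighborhood complete? Can this be read off from their axioms? How large do their frames have to be?}
\end{quote}
We show that the answers are as complicated as they could be. Given a second-order sentence $\sigma$, we compute one axiom for a C-Post complete logic which has a frame with $\kappa$ worlds iff $\sigma$ has an infinite model of size at most $\kappa$ (Theorem \ref{main} and Section \ref{consequences}). Whatever $\sigma$ is, deciding the theorems of this logic is no harder than deciding classical tautologies. It follows that neighborhood completeness is many-one equivalent to second-order satisfiability, both for finitely axiomatized C-Post complete logics and for finitely axiomatized congruential logics in general. The axiom can be given modal depth two. This is optimal, because by Lewis's theorem \cite{Lewis} axioms of depth at most one always yield a neighborhood complete logic. The two counting theorems above are recovered as special cases.

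The closest earlier results of this kind concern Kripke frames of normal logics. Thomason reduced second-order logic to consequence over frames \cite{Thomason75} and proved that Kripke completeness is undecidable \cite{Thomason82}. Kracht \cite{Kracht} constructed logics that need frames as large as the least measurable cardinal. The constructions in \cite{Thomason75,Kracht} control which frames a logic has. We need more: the frames must validate nothing beyond the theorems. So our frames have to encode a model of $\sigma$, and yet satisfy the same equations as their zero-generated subalgebras.

Gyenis and Krawczyk obtain the latter property from continuity on the Cantor space. We obtain it by embedding every finite piece of a large algebra into a zero-generated one. As in \cite{GMO}, the zero-generated algebra is built from finite and cofinite sets and has a discriminator, and as in \cite{GK} it is generated along a chain of initial segments. The new ingredient is a function $F(X,\cdot)$ attached to each element $X$. If $X$ is a finite set of atoms, this function is a finite table, and every table occurs. The axioms never forbid $F(X,\cdot)$ to violate the given sentence. They only require each violation to come with a bound on $X$. In the zero-generated algebra the required bound always exists. In a powerset algebra some relevant $X$ is unbounded, and its function can have no violations.

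\paragraph{Preliminaries.}
We work in ZFC, and second-order logic has its standard semantics. Modal formulas are built from variables by the Boolean connectives and one unary connective $\Box$. Their \emph{modal depth} is the maximal nesting of $\Box$. A \emph{congruential logic} is a set of formulas that contains the tautologies and is closed under modus ponens, substitution, and the rule leading from $\eta\leftrightarrow\eta'$ to $\Box\eta\leftrightarrow\Box\eta'$. The least one is $\E$, and the least one containing $\alpha$ is $\E\oplus\alpha$.

A \emph{modal algebra} is a Boolean algebra with an arbitrary unary operation $\Box$. Its logic is the set of formulas that always take the value $1$. Congruential logics correspond in the usual way to varieties of modal algebras, and the C-Post complete ones correspond to the minimal varieties. We write $\V(\K)$ for the variety generated by $\K$, and refer to \cite{BS} for universal algebra.

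A \emph{neighborhood frame} is a nonempty set $W$ of worlds with a map $\mathcal N:W\to\wp(\wp(W))$. Its logic is the logic of its \emph{complex algebra}, which is $\wp(W)$ with $\Box X=\{w:X\in\mathcal N(w)\}$. Every unary operation on $\wp(W)$ arises in this way. A logic \emph{has} a frame if it is contained in the logic of that frame. It is \emph{neighborhood complete} if it is the intersection of the logics of its frames. Finally, $\FC(I)$ is the Boolean algebra of finite and cofinite subsets of $I$.

\section{The solution}

The main construction is a universal first-order theory. We begin with two lemmas that turn such theories into modal logics. The first is a form of the translation of universal sentences into equations by means of a discriminator, which goes back to McKenzie \cite{McKenzie}; see also \cite[IV.9]{BS}. We include the proof because of part (b).

Let $\Theta$ be a set of universal sentences in the language of Boolean algebras with extra operations $g_1,\dots,g_\ell$. After adding dummy arguments and repeating operations, we may assume that $\ell\geq1$ and that each $g_j$ is $\ell$-ary. Let $\K$ be the class of nontrivial Boolean algebras with such operations that satisfy $\Theta$, each expanded by the operation $u$ with $u(1)=1$ and $u(x)=0$ for $x\neq1$. For a quantifier-free formula $\chi$, let $\chi^*$ be the term obtained by replacing each equation $t=t'$ by $u(t\leftrightarrow t')$ and reading the connectives as Boolean operations. When $u$ is interpreted as above, $\chi^*$ takes the value $1$ where $\chi$ holds and $0$ elsewhere.

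\begin{lemma}\label{discriminator}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every member of $\V(\K)$ is a subdirect product of members of $\K$.
\item If $\C\in\V(\K)$ has Boolean reduct $\wp(I)$ with $I\neq\emptyset$, then $\C$ has a homomorphic image in $\K$ with Boolean reduct $\wp(J)$ for some $J\subseteq I$.
\item If $\Theta$ is finite, a finite equational basis of $\V(\K)$ can be computed from it.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ consist of the Boolean identities, the equations $\chi^*=1$ for $\forall\bar x\,\chi\in\Theta$, and
\begin{gather*}
u1=1,\quad ux\leq x,\quad u(x\wedge y)=ux\wedge uy,\quad uux=ux,\quad u(-ux)=-ux,\\
\textstyle\bigwedge_i u(x_i\leftrightarrow y_i)\leq \bigl(g_j(\bar x)\leftrightarrow g_j(\bar y)\bigr)\qquad(j\leq\ell).
\end{gather*}
These hold in $\K$. Suppose $\C\models\Sigma$. Then $Z=\{x:ux=x\}$ is a Boolean subalgebra containing the range of $u$. For an ultrafilter $G$ of $Z$, the set $G'=\{x:ux\in G\}$ is a proper filter of $\C$ containing $G$. The Boolean congruence of $G'$ respects each $g_j$ by the last inequality. It also respects $u$: for $z=u(x\leftrightarrow y)$ we have $z\wedge x=z\wedge y$, and so $z\wedge ux=z\wedge uy$.

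If $x\notin G'$, then $-ux\in G$. Hence $u$ has its intended meaning in $\C/G'$, and the equations $\chi^*=1$ give $\C/G'\in\K$. If $x\neq1$, then $ux\neq1$, so some $G'$ omits $x$. Thus $\C$ is a subdirect product of members of $\K$, and $\Sigma$ is a basis of $\V(\K)$. This proves (a) and (c).

In (b), $Z$ is closed under arbitrary unions, because $u$ is monotone and $ux\leq x$. So it is closed under arbitrary intersections too. For a fixed $i\in I$, the ultrafilter $G=\{z\in Z:i\in z\}$ therefore has a least element $J$. Then $G'=\{x:J\subseteq x\}$, and $\C/G'$ is as required.
\end{proof}

Next we pack all the operations into one $\Box$. The algebras used for this are matrix powers (see \cite{Taylor}). The point of the lemma is the shape of the resulting axioms.

\begin{lemma}\label{packing}
Let $n\geq\ell+5$. There are $n$-ary terms $\tau_1,\dots,\tau_n$, computable from $\ell$ and $n$, with the following properties. For $\C\in\V(\K)$, let $\C^\sharp$ be the Boolean algebra $C^n$ with $\Box x=(\tau_1(x),\dots,\tau_n(x))$.
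\begin{enumerate}[label=\textup{(\alph*)}]
\item The isomorphic copies of the algebras $\C^\sharp$ form a variety $\V^\sharp$. It is generated by the algebras $\C^\sharp$ with $\C\in\K$.
\item $\C_1$ and $\C_2$ satisfy the same equations iff $\C_1^\sharp$ and $\C_2^\sharp$ do.
\item From a finite basis of $\V(\K)$ in at most $n$ variables one can compute a one-variable formula $\alpha$ and a formula $\beta$ of modal depth two such that $\E\oplus\alpha=\E\oplus\beta$ is the logic of $\V^\sharp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\delta(a)=(a,\dots,a)$, and let $e_i\in C^n$ have $1$ in place $i$ and $0$ elsewhere. For $\C\in\K$ define
\[
\Box x=\begin{cases}
e_1&\text{if }x=0,\\
-e_1&\text{if }x\neq0\text{, and }x\leq e_1\text{ or }x\leq-e_1,\\
\delta(x_1\wedge x_i)&\text{if }\{j:x_j\neq0\}=\{1,i\},\ i>1,\\
e_2&\text{if }x=1,\\
e_{i+1}&\text{if }x=-e_i,\ 2\leq i<n,\\
(g_1(\bar a),\dots,g_\ell(\bar a),0,\dots,0)&\text{if }x\text{ begins with }1,1,1,0,0,\bar a,\\
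0&\text{otherwise.}
\end{cases}
\]
The cases are disjoint since $n\geq6$. Each is described by a quantifier-free formula $\chi$, so with the help of the terms $\chi^*$ the coordinates of $\Box x$ can be written as terms $\tau_i(x)$. Now define the formulas
\begin{align*}
\varepsilon_1&=\Box\bot,\qquad \varepsilon_2=\Box\top,\qquad \varepsilon_{i+1}=\Box\neg\varepsilon_i\quad(2\leq i<n),\\
\U p&=\bigl(\Box(\neg p\wedge\Box\bot)\leftrightarrow\Box\bot\bigr)\wedge\bigl(\Box(\neg p\wedge\neg\Box\bot)\leftrightarrow\Box\bot\bigr),\\
d_ip&=\neg\U\neg(p\wedge\varepsilon_i)\wedge\Box\bigl((p\wedge\varepsilon_i)\vee\varepsilon_{i'}\bigr),\\
\gamma_j(\bar p)&=\textstyle d_j\Box\bigl(\varepsilon_1\vee\varepsilon_2\vee\varepsilon_3\vee\bigvee_{i\leq\ell}(\varepsilon_{5+i}\wedge p_i)\bigr),
\end{align*}
where $i'=2$ if $i=1$, and $i'=1$ otherwise. For $\C\in\K$ the table gives
\begin{equation}\label{values}
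\begin{gathered}
\varepsilon_i=e_i,\qquad \U x=\delta(u(x_1\wedge\dots\wedge x_n)),\qquad d_ix=\delta(x_i),\\
\gamma_j(\delta a_1,\dots,\delta a_\ell)=\delta(g_j(\bar a)).
\end{gathered}
\end{equation}
Coordinatewise these are equations about $\C$, so they hold for all $\C\in\V(\K)$.

For a term $t(y_1,\dots,y_r)$ of $\V(\K)$, let $t^\circ$ be the formula obtained by replacing $u$, $g_j$, $y_i$ with $\U$, $\gamma_j$, $d_1p_i$. By \eqref{values}, $\C\models t=t'$ iff $\C^\sharp\models t^\circ=t'^\circ$. Conversely, an equation about $\C^\sharp$ amounts to $n$ equations about $\C$. This proves (b).

By \eqref{values}, every $\C^\sharp$ satisfies the following equations.
\begin{enumerate}[label=(\Roman*)]
\item The $\varepsilon_i$ are pairwise disjoint with join $\top$, and
\[
d_ip=d_i(p\wedge\varepsilon_i),\qquad \varepsilon_i\wedge d_ip=\varepsilon_i\wedge p,\qquad d_jd_ip=d_ip.
\]
\item $d_1t^\circ=t^\circ$ for each basic operation $t$ of $\V(\K)$, and $t^\circ=t'^\circ$ for each equation $t=t'$ in a fixed basis of $\V(\K)$.
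\item $d_i\Box p=\tau_i(d_1p,\dots,d_np)$, with $u$ and $g_j$ read as $\U$ and $\gamma_j$.
\end{enumerate}
Let $\B$ be any modal algebra satisfying (I)--(III), and put $C=\{x:d_1x=x\}$. By (I), each $d_i$ maps $B$ into $C$ and fixes $C$ pointwise. By (II), $C$ with the Boolean operations, $\U$ and the $\gamma_j$ is an algebra $\C\in\V(\K)$. The map $\iota(a)=\bigvee_i(\varepsilon_i\wedge a_i)$ is a Boolean homomorphism from $C^n$ to $B$, and (I) gives
\[
\iota(d_1x,\dots,d_nx)=x,\qquad d_i\iota(a)=d_i(a_i\wedge\varepsilon_i)=a_i.
\]
So $\iota$ is bijective, and by (III) it is an isomorphism $\C^\sharp\cong\B$. Thus (I)--(III) define $\V^\sharp$. Since $\sharp$ commutes with subdirect products, Lemma \ref{discriminator}(a) completes the proof of (a).

The last display used only (I). It shows that $(d_1x,\dots,d_nx)$ ranges over all of $C^n$. Hence, if the basis uses at most $n$ variables, we may replace $d_1p_i$ by $d_ip$ in (II). If the basis is also finite, we get finitely many equations in $p$. Let $\alpha$ be the conjunction of the corresponding biconditionals.

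For each subformula $\Box\eta$ of $\alpha$ take a new variable $q_\eta$. For any subformula $\eta$, let $\eta'$ result from replacing its maximal boxed subformulas by their variables. Put
\[
\beta=\U\top\wedge\Bigl(\bigwedge_{\Box\eta}\U(q_\eta\leftrightarrow\Box\eta')\to\alpha'\Bigr).
\]
By the form of $\U$, this has modal depth two. Substituting $\Box\eta$ for each $q_\eta$ turns $\alpha'$ into $\alpha$ and makes the antecedent equivalent to $\U\top$. So $\alpha\in\E\oplus\beta$. Conversely, let $\C\in\K$. Under any valuation in $\C^\sharp$, either the antecedent is $0$, or by induction each $q_\eta$ has the value of $\Box\eta$, and then $\alpha'$ has the value of $\alpha$, namely $1$. Hence $\beta$ is valid in $\V^\sharp$, that is, $\beta\in\E\oplus\alpha$.
\end{proof}

We come to the main construction. Let $\psi$ be an existential second-order sentence in the language of Boolean algebras. Its second-order quantifiers range over relations and functions on the algebra. Skolemize $\psi$, replace relations by characteristic functions, and merge the functions into one by using extra arguments from $\{0,1\}$. Over nontrivial Boolean algebras this brings $\psi$ effectively into the form
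\[
\exists f\,\forall\bar x\ \varphi(f,\bar x),
\]
where $f$ is $k$-ary, $\bar x=x_1,\dots,x_m$, and $\varphi$ is quantifier-free.

The theory $T_\psi$ has two sorts, $A$ and $P$, each of which is a nontrivial Boolean algebra. The variables $X,Y$ range over $P$, and $v,w,x,y,z$ range over $A$. There is a unary predicate $N$ on $A$, a binary relation $\preceq$ on $P$, and there are operations
\[
s:A\to A,\quad \code{\cdot}:A^{k+3}\to P,\quad F:P\times A^k\to A,\quad R:P\times A^m\to A.
\]
We write $\prec$ and $\sim$ for the strict and the symmetric part of $\preceq$, and call $X$ \emph{small} if $X\prec1$. A tuple $(v,w,\bar y,z)\in A^{k+3}$ is \emph{admissible} if $v,w\in N$ and each $x$ among $\bar y,z$ satisfies $x\leq w$ or $-x\leq w$. Put $[v]=\code{v,0,\dots,0}$. The axioms are as follows.
\begin{enumerate}[label=(T\arabic*)]
\item $N$ is a chain in $A$ containing $0$. If $v\in N$, then $sv\in N$, $v\leq sv$, and $sv\wedge-v$ is an atom. If $v\notin N$, then $sv=0$.
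\item The operation $\code{\cdot}$ maps the admissible tuples injectively to atoms of $P$, and all other tuples to $0$.
\item $\preceq$ is a total preorder, and $X\preceq Y$ implies $X\vee Y\sim Y$. At least one of $X$ and $-X$ is small.
\item If $(v,w,\bar y,z)$ is admissible, then $\code{v,w,\bar y,z}\sim[v]$. We have $[0]\preceq X$ iff $X\neq0$. For $v,w\in N$, we have $[v]\preceq[w]$ iff $v\leq w$, and $[v]\prec X$ implies $[sv]\preceq X$.
\item If $X=0$ or $X$ is not small, then $F(X,\bar y)=0$. If $(v,w,\bar y,z)$ is admissible, then $F(\code{v,w,\bar y,z},\bar y')$ is $z$ for $\bar y'=\bar y$ and $0$ otherwise. Further,
\[
F(X\vee Y,\bar y)=\begin{cases}F(Y,\bar y)&\text{if }X\prec Y,\\ F(X,\bar y)\vee F(Y,\bar y)&\text{if }X\sim Y.\end{cases}
\]
\item If $X$ is small and nonzero and $\varphi(F(X,\cdot),\bar x)$ fails, then $R(X,\bar x)\in N$ and $X\sim[R(X,\bar x)]$. In all other cases $R(X,\bar x)=0$.
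\end{enumerate}
These are finitely many universal sentences, computable from $\psi$. One should read the atom $\code{v,w,\bar y,z}$ as a table entry $\bar y\mapsto z$ of priority $v$. The bound $w$ serves to keep the number of entries countable and to provide infinitely many copies of each. By (T3), a finite nonempty join is $\sim$-equivalent to any $\preceq$-greatest of its members. In particular, $X\leq Y$ implies $X\preceq Y$.

Here are the intended models. Let $A$ be a Boolean algebra with distinct atoms $a_0,a_1,\dots$, and let $f:A^k\to A$. Let $N$ consist of the \emph{numerals} $\num j=\bigvee_{i<j}a_i$ for $j\in\omega$. Put $s\num j=\num{j+1}$, and $sx=0$ for $x\notin N$. The set $D$ of admissible tuples is countably infinite. Let $P=\wp(D)$, and put $\code t=\{t\}$ for $t\in D$ and $\code t=\emptyset$ otherwise. Fix a nonprincipal ultrafilter $H$ on $D$, and define the \emph{height} of $X\subseteq D$ by
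\[
\hgt X=\begin{cases}
-1&\text{if }X=\emptyset,\\
\max\{j:\text{a tuple in $X$ begins with }\num j\}&\text{if $X$ is finite and nonempty},\\
\omega&\text{if $X$ is infinite and }X\notin H,\\
\omega+1&\text{if }X\in H.
\end{cases}
\]
Let $X\preceq Y$ iff $\hgt X\leq\hgt Y$, and
\[
F(X,\bar y)=\begin{cases}
\bigvee\{z:(\num j,w,\bar y,z)\in X\text{ for some }w\}&\text{if }\hgt X=j\in\omega,\\
f(\bar y)&\text{if }\hgt X=\omega,\\
0&\text{otherwise.}
\end{cases}
\]
Let $R(X,\bar x)=\num j$ if $\hgt X=j\in\omega$ and $\varphi(F(X,\cdot),\bar x)$ fails, and $R(X,\bar x)=0$ otherwise. Call this structure $\M(A,f)$.

Let $\M_0$ be given by the same definitions with $A=\FC(\omega)$, $a_i=\{i\}$ and $P=\FC(D)$. No element of $\FC(D)$ has height $\omega$, so $f$ plays no role here. The structure $\M_0$ is generated by its constants: the numerals $s^j0$ generate $\FC(\omega)$, and the singletons $\code t$ generate $\FC(D)$.

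\begin{lemma}\label{models}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\M_0\models T_\psi$. If $A\models\forall\bar x\,\varphi(f,\bar x)$, then also $\M(A,f)\models T_\psi$.
\item If the sort $P$ of a model of $T_\psi$ is a complete Boolean algebra, then its sort $A$ is infinite and satisfies $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $H$ is a nonprincipal ultrafilter, $\hgt(X\cup Y)=\max(\hgt X,\hgt Y)$, and one of $X$ and $-X$ has height at most $\omega$. This gives (T3). Axioms (T1), (T2), (T4) and the first two parts of (T5) are immediate. In the displayed part of (T5), if $Y$ is finite, then the tuples of greatest height in $X\cup Y$ come from $Y$ when $X\prec Y$, and from both sets when $X\sim Y$. If $Y$ is infinite, both sides equal $f(\bar y)$ or both equal $0$. Axiom (T6) holds by the definition of $R$, because $\varphi(F(X,\cdot),\bar x)$ never fails when $\hgt X=\omega$.

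(b) By (T1), the chain $N$ has no greatest element, so $A$ is infinite. Take a well-ordered cofinal subset of $N$ and split it by the parity of positions. This gives disjoint cofinal subsets $N_0,N_1$. Put $X=\bigvee\{[v]:v\in N_0\}$. The $[v]$ are distinct atoms, so $[v]\leq-X$ for all $v\in N_1$. Let $Y$ be a small member of $\{X,-X\}$. For every $v\in N$ there is $w\in N$ with $w>v$ and $[w]\leq Y$. Hence $Y\neq0$, and $[v]\prec Y$ for all $v\in N$. By (T6), $\varphi(F(Y,\cdot),\bar x)$ holds for all $\bar x$. So $F(Y,\cdot)$ witnesses $\psi$.
\end{proof}

The next lemma is the heart of the proof. It says that no finite piece of a model can reveal that a witness for $\psi$ is present. To measure sizes, we describe an element of $\FC(\omega)$ by an initial part of its characteristic function beyond which the function is constant. We describe an element of $\FC(D)$ by listing the tuples in it or in its complement. For fixed $\psi$, the operations and relations of $\M_0$ are computable in polynomial time on descriptions.

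\begin{lemma}\label{embedding}
Let $S$ be a finite subset of a model $\M$ of $T_\psi$. There is a sort-preserving injection $h:S\to\M_0$ that preserves and reflects $N$ and $\preceq$, and commutes with each operation whenever the arguments and the value lie in $S$. For fixed $\psi$, the values of $h$ can be chosen to have descriptions of length polynomial in $|S|$.
\end{lemma}

\begin{proof}
Enlarge $S$ in three rounds. First add $0$ and $1$ of both sorts, and the values of all subterms of $\varphi(F(X,\cdot),\bar x)$ for $X,\bar x$ from $S$. Next close the part of sort $A$ under complements, and call the result $S_A$. Finally add $\code t$ for all $t\in S_A^{k+3}$, and call the part of sort $P$ thus obtained $S_P$. Both sets have polynomial size.

\smallskip\noindent\emph{Step 1: ultrafilters and cells.}
For each pair $x\nleq y$ in $S_A$ choose an ultrafilter of $A$ containing $x\wedge-y$. Let $\G$ be the set of chosen ultrafilters.

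A \emph{cell} is an atom of the finite Boolean subalgebra of $P$ generated by $S_P$. A cell $c$ is \emph{leading in $X$} if $c\leq X$ and $c\sim X$. Every nonzero $X\in S_P$ has a leading cell, and the join of its other cells is $\prec X$. So (T5) gives
\begin{equation}\label{leading}
F(X,\bar y)=\bigvee\{F(c,\bar y):c\text{ is leading in }X\}.
\end{equation}
Let $c_\infty$ be a leading cell of $1$. By (T3), $-c_\infty$ is small. Hence all other cells are small, and $X\in S_P$ is small iff $c_\infty\nleq X$. For admissible $t\in S_A^{k+3}$ with first entry $v$, the atom $\code t$ is a cell. It is small, since $\code t\sim[v]\prec[sv]\preceq1$. We call these cells \emph{named}.

Now \emph{mark} the following cells:
\begin{itemize}
\item for each pair $X\nleq Y$ in $S_P$, one cell below $X\wedge-Y$;
\item for each nonzero $X\in S_P$, one leading cell of $X$;
\item for each $X\in S_P$, $\bar y\in S_A^k$ and $G\in\G$ with $F(X,\bar y)\in G$, one leading cell $c$ of $X$ with $F(c,\bar y)\in G$, which exists by \eqref{leading}.
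\end{itemize}
The second clause marks $c_\infty$ and all named cells. Let $L$ be the number of marked cells plus two. Both $L$ and $|\G|$ are polynomially bounded.

\smallskip\noindent\emph{Step 2: the map on $A$.}
Let $0=v_0<\dots<v_r$ list $N\cap S_A$, and put $v_{r+1}=1$. By (T1), $v_r<1$. The sets
\[
\G_i=\{G\in\G:v_{i+1}\wedge-v_i\in G\}\qquad(i\leq r)
\]
are nonempty and partition $\G$. Call $i$ \emph{tight} if $i<r$ and $v_{i+1}=sv_i$. In that case $v_{i+1}\wedge-v_i$ is an atom, so $\G_i$ has one element.

Form a sequence $(G_j)_{j\in\omega}$ out of consecutive blocks numbered $0,\dots,r$. If $i$ is tight, block $i$ has length one and consists of the member of $\G_i$. Otherwise it consists of $L$ consecutive copies of a list of $\G_i$. The last block is then continued by an infinite constant tail from $\G_r$. Let $b_i$ be the position at which block $i$ begins. Define
\[
h(x)=\{j:x\in G_j\}\qquad(x\in A).
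\]
This is a Boolean homomorphism $A\to\FC(\omega)$. It is an order embedding on $S_A$, and $h(v_i)=\num{b_i}$.

We check that $h$ reflects $N$ on $S_A$. Suppose $x\in S_A$ and $h(x)=\num j$. If $j=b_i$, then $x=v_i$. Otherwise $j-1$ and $j$ lie in the same block $i$, which is not tight. As $L\geq2$, a full list of $\G_i$ occurs entirely before position $j$ or entirely from position $j$ on. So $x$ belongs to all members of $\G_i$ or to none. This contradicts $x\in G_{j-1}$ and $x\notin G_j$.

It follows that $h$ preserves and reflects admissibility of tuples from $S_A$; here we use that $S_A$ is closed under complements. Also, if $x,sx\in S_A$, then $h(sx)=s(hx)$. Indeed, either $x\notin N$ and both sides are $0$, or $x=v_i$ with $i$ tight and $b_{i+1}=b_i+1$.

\smallskip\noindent\emph{Step 3: the map on $P$.}
Assign numbers $\rho(c)\in\omega$ to the small marked cells so that
\[
c\preceq c'\iff\rho(c)\leq\rho(c'),\qquad \rho([v_i])=b_i.
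\]
This is possible by (T4). No cell is $\prec[v_0]$. If $i$ is tight, no cell lies strictly between $[v_i]$ and $[v_{i+1}]$. If $i<r$ is not tight, at least $L-1$ numbers lie strictly between $b_i$ and $b_{i+1}$. Above $b_r$ there is unlimited room.

For a named cell put $h(\code t)=\{h(t)\}$, where $h$ acts on $t$ entrywise. To the other small marked cells $c$ assign distinct consecutive numbers $j_c$, beginning with the position where the constant tail starts, and put
\[
h(c)=\bigl\{\bigl(\num{\rho(c)},\ \num{j_c},\ h(\bar y),\ h(F(c,\bar y))\bigr):\bar y\in S_A^k\bigr\}.
\]
These tuples are admissible, because the characteristic function of every $h(x)$ is constant from $j_c$ on. The sets $h(c)$ defined so far are finite and nonempty. They are pairwise disjoint, because $h$ is injective on $S_A$ and the $j_c$ are distinct and exceed $b_r$. For every small marked cell $c$, all tuples in $h(c)$ begin with $\num{\rho(c)}$, and
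\begin{equation}\label{cell}
F(hc,h\bar y)=h(F(c,\bar y))\qquad(\bar y\in S_A^k).
\end{equation}
For named cells these two facts follow from (T4) and (T5), and for the others from the definition. In both cases \eqref{cell} uses the injectivity of $h$ on $S_A$.

Send the unmarked cells to $\emptyset$, and $c_\infty$ to the cofinite remainder of $D$. Extend $h$ by unions to a Boolean homomorphism from the subalgebra generated by $S_P$ into $\FC(D)$. By the first marking clause, $h$ is injective on $S_P$. It commutes with $\code{\cdot}$ on tuples from $S_A$, and its values have descriptions of polynomial length.

\smallskip\noindent\emph{Step 4: $\preceq$, $F$ and $R$.}
Let $X\in S_P$ and $\bar y\in S_A^k$. If $X=0$, then $hX=\emptyset$. If $X$ is not small, then $hX$ is cofinite. In these cases $F$ is $0$ on both sides. If $X$ is small and nonzero, then $hX$ is finite, and its tuples of greatest height are exactly those that come from the marked leading cells of $X$. Thus $\hgt(hX)=\rho(c)$ for any such cell $c$. This shows that $h$ preserves and reflects $\preceq$ on $S_P$. For small nonzero $X$ we also get, by \eqref{cell},
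\[
F(hX,h\bar y)=\bigcup\{h(F(c,\bar y)):c\text{ is marked and leading in }X\}.
\]
By \eqref{leading} this is contained in $h(F(X,\bar y))$. Conversely, if $j\in h(F(X,\bar y))$, then $F(X,\bar y)\in G_j$, and the third marking clause puts $j$ into the union. So $F(hX,h\bar y)=h(F(X,\bar y))$.

Finally, let $X$, $\bar x$ and $v=R(X,\bar x)$ come from $S$. The values of all subterms of $\varphi(F(X,\cdot),\bar x)$ lie in $S_A$. So this formula holds in $\M$ iff $\varphi(F(hX,\cdot),h\bar x)$ holds in $\M_0$. Therefore the same case of (T6) applies in both structures. In the first case $X\sim[v]$, so $hX\sim[hv]$, and (T4) and (T6) give $R(hX,h\bar x)=hv$. In the second case both values are $0$.
\end{proof}

\begin{theorem}\label{main}
From an existential second-order sentence $\psi$ in the language of Boolean algebras one can compute a one-variable formula $\alpha$ and a formula $\beta$ of modal depth two which axiomatize the same logic $\Lambda_\psi=\E\oplus\alpha=\E\oplus\beta$, such that:
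\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Lambda_\psi$ is C-Post complete;
\item $\Lambda_\psi$ is coNP-complete;
\item for every cardinal $\kappa$, the logic $\Lambda_\psi$ has a neighborhood frame with $\kappa$ worlds iff $\wp(\lambda)\models\psi$ for some infinite $\lambda\leq\kappa$;
\item $\Lambda_\psi$ is the logic of a modal algebra whose Boolean reduct is complete.
\end{enumerate}
In particular, $\Lambda_\psi$ is neighborhood complete iff $\psi$ holds in some infinite powerset algebra. Moreover, for each $\psi$ there are $2^{\aleph_0}$ congruential logics with properties \textup{(i)} and \textup{(iii)}.
\end{theorem}

\begin{proof}
Replace $\psi$ by its disjunction with the first-order sentence ``the algebra is not atomic''. This does not change its truth value in powerset algebras. Bring the result into normal form and form $T_\psi$.

We turn a model $\M$ of $T_\psi$ into a one-sorted algebra $\C(\M)$. Its Boolean reduct is $A\times P$, and it has a constant $e_A=(1,0)$. Identify $A$ and $P$ with the sets of elements below $e_A$ and $-e_A$. Replace the relations by their $\{0,1\}$-valued characteristic functions. Extend these and the non-Boolean operations to $A\times P$ by first meeting each argument with $e_A$ or $-e_A$, according to its sort. Finally add $u$.

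Up to isomorphism, the algebras $\C(\M)$ form the class $\K$ given by a finite set $\Theta$ of universal sentences. These say that $0\neq e_A\neq1$, that the operations depend only on the indicated meets and take values in the indicated sets, and that $T_\psi$ holds. Compute a finite basis of $\V(\K)$ by Lemma \ref{discriminator}(c). Choose $n\geq\ell+5$ at least as large as its number of variables, and take $\alpha,\beta$ from Lemma \ref{packing}(c). Thus $\Lambda_\psi$ is the logic of $\V^\sharp$.

\begin{claim}\label{same}
All models of $T_\psi$ satisfy the same universal sentences.
\end{claim}
\begin{proof}[Proof of Claim \ref{same}]
Suppose an existential sentence holds in a model $\M$. Applying Lemma \ref{embedding} to the values of its subterms under a satisfying assignment, we see that it holds in $\M_0$. In particular, $\M$ and $\M_0$ agree on quantifier-free sentences. Since $\M_0$ is generated by its constants, it embeds into $\M$. So existential sentences also pass from $\M_0$ to $\M$.
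\end{proof}

\begin{claim}\label{post}
$\Lambda_\psi$ is C-Post complete, and it is the logic of $\C(\M)^\sharp$ for every model $\M$ of $T_\psi$.
\end{claim}
\begin{proof}[Proof of Claim \ref{post}]
An equation about $\C(\M)$ translates into a universal sentence about $\M$, uniformly in $\M$. By Claim \ref{same} and Lemma \ref{packing}(b), all the algebras $\C(\M)^\sharp$ have the same logic. They generate $\V^\sharp$, so this logic is $\Lambda_\psi$. It is consistent because $\M_0\models T_\psi$.

A consistent congruential extension $\Lambda$ of $\Lambda_\psi$ is valid in a nontrivial algebra $\C^\sharp$ with $\C\in\V(\K)$. By Lemma \ref{discriminator}(a), $\C$ maps onto some $\C(\M)$. Then $\C^\sharp$ maps onto $\C(\M)^\sharp$, and hence $\Lambda\subseteq\Lambda_\psi$.
\end{proof}

\begin{claim}\label{conp}
$\Lambda_\psi$ is coNP-complete.
\end{claim}
\begin{proof}[Proof of Claim \ref{conp}]
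A formula $\eta$ lies outside $\Lambda_\psi$ iff it is refuted in $\C(\M_0)^\sharp$. Introduce $n$ variables of each sort for every subformula of $\eta$. Each connective is described by a fixed quantifier-free formula, so refutability is expressed by an existential sentence about $\M_0$ of polynomial length. If this sentence is true, Lemma \ref{embedding} with $\M=\M_0$ provides values of polynomial size for all its subterms. These can be guessed and checked in polynomial time. For hardness, note that the $\Box$-free theorems of a consistent logic are exactly the tautologies.
\end{proof}

\begin{claim}\label{frames}
Statements \textup{(iii)} and \textup{(iv)} hold.
\end{claim}
\begin{proof}[Proof of Claim \ref{frames}]
Suppose $\Lambda_\psi$ has a frame with $\kappa$ worlds. Its complex algebra is isomorphic to $\C^\sharp$ for some $\C\in\V(\K)$. The Boolean reduct of $\C$ is a nontrivial direct factor of $\wp(\kappa)$, so it is a powerset algebra with at most $\kappa$ atoms. By Lemma \ref{discriminator}(b), there is a model of $T_\psi$ with $A\times P\cong\wp(J)$ and $|J|\leq\kappa$. Then $P$ is complete and $A\cong\wp(\lambda)$ for some $\lambda\leq\kappa$. By Lemma \ref{models}(b), $\lambda$ is infinite and $\wp(\lambda)\models\psi$.

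Conversely, let $f$ witness $\psi$ in $\wp(\lambda)$, where $\lambda\leq\kappa$ is infinite. Then $\M=\M(\wp(\lambda),f)$ is a model of $T_\psi$. Since $D$ is countable, the Boolean reduct $(\wp(\lambda)\times\wp(D))^n$ of $\C(\M)^\sharp$ is isomorphic to $\wp(\lambda)$. The $\kappa$th direct power of $\C(\M)^\sharp$ validates $\Lambda_\psi$, and is isomorphic to the complex algebra of a frame with $\kappa$ worlds.

For (iv), let $A$ be the product of $\wp(\omega)$ with a nontrivial complete atomless Boolean algebra. It is not atomic, so by our modification of $\psi$ it carries a witness $f$. The algebra $\C(\M(A,f))^\sharp$ is complete, and its logic is $\Lambda_\psi$ by Claim \ref{post}.
\end{proof}

\begin{claim}\label{many}
There are $2^{\aleph_0}$ logics with properties \textup{(i)} and \textup{(iii)}.
\end{claim}
\begin{proof}[Proof of Claim \ref{many}]
For $I\subseteq\omega$, expand $\M_0$ and the models $\M(A,f)$ by the predicate $Q=\{\num j:j\in I\}$. Let $T^I\supseteq T_\psi$ be the universal theory of the expansion $\M_0^I$ of $\M_0$. As $\M_0^I$ is generated by its constants, it embeds into every model of $T^I$. So all these models have the same universal theory.

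The expanded models $\M(A,f)$ satisfy $T^I$. Indeed, given a finite subset $S$, add to it all numerals below the numerals it contains. The map of Lemma \ref{embedding} then sends each $\num j\in S$ to $\num j$ and reflects $N$, so it preserves and reflects $Q$. Hence existential sentences pass to $\M_0^I$.

Now define a logic from $T^I$ as we defined $\Lambda_\psi$ from $T_\psi$, with one value of $n$ for all $I$. The proofs of (i) and (iii) did not use finiteness of the theory, so they apply. The sentence $Q(s^j0)$ is expressed by an equation, which holds in $\C(\M_0^I)$ iff $j\in I$. By Lemma \ref{packing}(b), distinct sets $I$ give distinct logics.
\end{proof}

Claims \ref{post}--\ref{many} together prove the theorem.
\end{proof}

\section{The consequences}\label{consequences}

Theorem \ref{main} covers all of second-order logic. Let $\sigma$ be a second-order sentence, written with relation symbols only, and quantify its vocabulary existentially. Let $\psi_\sigma$ say that there is a binary function $\pi$ which maps pairs of atoms injectively to atoms, and for which $\sigma$ holds under the following reading. Individual variables range over atoms, relation variables range over elements of the algebra, and $Y(a_1,\dots,a_r)$ means
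\[
\pi(a_1,\pi(a_2,\dots\pi(a_{r-1},a_r)\dots))\leq Y
\]
(for $r=1$, simply $a_1\leq Y$). This is an existential second-order sentence about Boolean algebras. For infinite $\lambda$,
\begin{equation}\label{so}
\wp(\lambda)\models\psi_\sigma\iff\sigma\text{ has a model of size }\lambda.
\end{equation}

\begin{corollary}
The following sets are many-one equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the second-order sentences that have a model;
\item the formulas $\alpha$ such that $\E\oplus\alpha$ is neighborhood complete;
\item the formulas $\alpha$ such that $\E\oplus\alpha$ is C-Post complete and neighborhood complete.
\end{enumerate}
The same holds if $\alpha$ is restricted to one variable, or to modal depth two.
\end{corollary}

\begin{proof}
A sentence has a model iff its relativization to a new nonempty predicate has an infinite model. So \eqref{so} and Theorem \ref{main} reduce (a) to (b) and to (c).

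Conversely, a logic is neighborhood complete iff it is the logic of a single modal algebra on some $\wp(W)$, where $W$ may be empty. To see this, choose a refuting frame for each non-theorem and multiply the complex algebras. A second-order sentence, computable from $\alpha$, can say that the universe contains a copy of $(\omega,+,\cdot)$, a set $W$, and a copy of $\wp(W)$ with an operation $\Box$ whose valid formulas are exactly those derivable from $\alpha$. This reduces (b) to (a). C-Post completeness of $\E\oplus\alpha$ is an arithmetical condition, so it can be added to the sentence.
\end{proof}

Next, C-Post completeness puts no restriction on the infinite sizes of frames that a finitely axiomatizable logic can require.

\begin{corollary}
For an infinite cardinal $\kappa$ the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\kappa$ is the least size of a frame of some finitely axiomatizable C-Post complete logic;
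\item $\kappa$ is the least size of a frame of some finitely axiomatizable congruential logic;
\item for some existential second-order $\psi$, $\kappa$ is the least infinite cardinal with $\wp(\kappa)\models\psi$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (a) implies (b). If $\E\oplus\alpha$ witnesses (b), then $\exists\Box\,\forall\bar p\,(\alpha=1)$ witnesses (c). Theorem \ref{main} leads from (c) to (a).
\end{proof}

\begin{corollary}
For each of the following statements one can write down an axiom whose logic is, provably in ZFC, C-Post complete and coNP-complete, and is neighborhood complete iff the statement is true:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the continuum hypothesis holds;
\item the continuum hypothesis fails;
\item there is a measurable cardinal.
\end{enumerate}
In \textup{(a)} the logic has a countable frame if it has any. In \textup{(c)} the least size of a frame, if there is one, is the least measurable cardinal.
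\end{corollary}

\begin{proof}
(a) Let $\psi$ say that the set of atoms is countable, which is expressible by \eqref{so}, and that there are a linear order $\lhd$ of the algebra and a binary function $j$ such that each $j(x,\cdot)$ maps $\{y:y\lhd x\}$ injectively into the atoms. A set has a linear order in which every element has countably many predecessors iff its size is at most $\aleph_1$. So for infinite $\lambda$ we have $\wp(\lambda)\models\psi$ iff $\lambda=\aleph_0$ and $2^{\aleph_0}=\aleph_1$.

(b) Use $\psi_\sigma$, where $\sigma$ describes a complete ordered field with an uncountable subset that is not equinumerous with the field.

(c) Let $\psi$ say that there are a pairing $\pi$ as above and a nonprincipal ultrafilter closed under countable meets. A countable family of sets of atoms is given by a binary relation on the atoms with a countable index set, so $\pi$ lets us quantify over such families. The least cardinal carrying a countably complete nonprincipal ultrafilter, if there is one, is the least measurable cardinal \cite[Chapter 10]{Jech}.
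\end{proof}

The two restrictions on the axiom in Theorem \ref{main} cannot be imposed together. Up to equivalence in $\E$ there are only finitely many one-variable formulas of modal depth two, while each $\aleph_j$ with $j<\omega$ is the least size of a frame of some $\Lambda_\psi$. Still, one such formula suffices to exclude all frames. Whether this is possible for a consistent logic with one modality was asked by Ding and Holliday \cite{DH}; see \cite[Question 5.2.25]{Holliday}. We use their idea of an operation that splits propositions, and let the same $\Box$ also test whether a proposition is contingent.

\begin{proposition}
Let $\nabla p=\neg(\Box p\leftrightarrow\Box\neg p)$, and let $\zeta$ be the conjunction of
\begin{gather*}
\neg\nabla\bot,\qquad p\to\nabla(p\wedge\Box\top)\vee\nabla(p\wedge\neg\Box\top),\\
\nabla p\to\nabla(p\wedge\Box p)\wedge\nabla(p\wedge\neg\Box p).
\end{gather*}
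A nontrivial Boolean algebra can be expanded to a modal algebra validating $\zeta$ iff it is atomless. Thus $\zeta$ has one variable and modal depth two, and $\E\oplus\zeta$ is consistent but has no neighborhood frame.
\end{proposition}

\begin{proof}
Suppose $\zeta$ is valid and $a$ is an atom. The first conjunct gives $\nabla0=0$. The elements $a\wedge\Box1$ and $a\wedge-\Box1$ are $a$ and $0$ in some order, so the second conjunct gives $a\leq\nabla a$. One of $a\wedge\Box a$ and $a\wedge-\Box a$ is $0$, so the third gives $\nabla a=0$. This is a contradiction.

In an atomless algebra choose $c\notin\{0,1\}$ and put $\Box0=\Box1=c$. For each other complementary pair $\{x,-x\}$, choose $y$ such that $y$ and $-y$ each meet both $x$ and $-x$. Put $\Box x=y$ and $\Box(-x)=-y$. Then $\nabla x=0$ for $x\in\{0,1\}$, and $\nabla x=1$ otherwise. If $x\neq0$, one of $x\wedge c$ and $x\wedge-c$ lies outside $\{0,1\}$. If $x\notin\{0,1\}$, both $x\wedge\Box x$ and $x\wedge-\Box x$ lie outside $\{0,1\}$. So $\zeta$ is valid.
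\end{proof}

We return to Fritz's question. Taking $\psi$ valid or contradictory in the last assertion of Theorem \ref{main} gives the two counting theorems recalled in Section 1. The other choices of $\psi$ show that, even among finitely axiomatized logics, telling the two classes apart is the same problem as telling which second-order sentences have models. Our operations are not additive, and we leave open whether the same is true for maximal consistent normal logics with several modalities.

\end{document}
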